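# One Design for Every Objective: The Exact Value of Adaptivity in Randomized Controlled Trials

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much a fully adaptive experiment can gain over a two-wave stratified trial. There are $J$ arms, continuous covariates, and errors of unknown shape and variance. The effects of interest form a subspace of contrasts between arms. We construct one two-wave design, chosen without reference to any objective. With $(c+\varepsilon)n$ units it asymptotically matches the risk of every sequential procedure with $n$ units, for every bounded loss that depends on the conditional average effects. Risk is taken in the worst case over nuisance parameters. The constant $c$ is the value of an explicit convex program, and it cannot be lowered. It equals $1$ for two arms, so the conditional Neyman allocation is optimal for estimation, testing and policy choice at once. With equal variances, it equals $J/2$ for all comparisons among $J$ arms, and $2$ for the main effects of a factorial experiment with two or more factors.

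## 1 Introduction

This paper studies whether a randomized controlled trial needs to be tailored to the use that will be made of its data. Tabord-Meehan (2023) uses a first wave to choose a stratification tree for a second wave, and attains the smallest variance for the average treatment effect (ATE) among trees of fixed depth. He adapts the procedure when subgroup effects are of interest, and asks in his Remark 2.2 how objectives such as welfare could be incorporated. Work on policy choice recommends designs that keep reacting to outcomes (Kasy and Sautmann, 2021). A researcher therefore appears to need a different experiment for each objective, and to face an unknown cost from choosing the wrong one.

Our main result computes this cost exactly. We give a two-wave design in which the first wave influences assignment only through estimated variances. We compare it with designs that see all covariates in advance, know the variances and the objective, and may react to every outcome. With $c+\varepsilon$ times as many units, our design can simulate any of them in total variation, under a prior on nuisance parameters that does not depend on the effects. It can therefore match the competitor's whole risk function. No design achieves this with a factor below $c$, and $c$ is also the largest gain that adaptivity can bring over a non-adaptive design with known variances.

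| Effects of interest | Variances across arms | $c$ |
|---|---|---|
| Two arms, or any single contrast | arbitrary | $1$ |
| All contrasts among $J$ arms | equal | $J/2$ |
| All contrasts among $J$ arms | arbitrary | between $J/2$ and $J-1$ |
| Main effects of $k\ge2$ binary factors | equal | $2$ |

The last entry does not grow with the number of arms, which is $2^k$. For two arms we also show that the best adaptive experiment behaves like a white noise model, so sharp minimax results for that model carry over to experimental design.

For the ATE, Hahn, Hirano and Karlan (2011), Bai (2022) and Cytrynbaum (2021) develop designs based on pilot data. Armstrong (2022) shows that no adaptive design improves on the optimized bound of Hahn (1998). Li and Simchi-Levi (2026) and Cytrynbaum (2026) study how fast such bounds can be approached. For choosing between two arms without covariates, the Neyman allocation is optimal in a large-deviation sense (Kaufmann, Cappé and Garivier, 2016) and for minimax regret (Adusumilli, 2022; Kato, 2024). Liang, Mu and Syrgkanis (2022) obtain objective-free sampling rules for a scalar state under a normal prior. With three or more arms, Imbens, Qin and Wager (2025) show that uniform allocation is inadmissible for best-arm identification. Hirano and Porter (2023) and Higbee (2026) work with limit experiments for batched designs. These results concern a particular objective or a finite-dimensional local parameter. To our knowledge, none compares designs over all decision problems about a function-valued effect, or gives the sharp factor.

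The closest precedents are Armstrong (2022) and Adusumilli (2022). Both use a submodel in which all arms are equally informative about a scalar target. For a vector of contrasts we instead integrate out the nuisance means and bound the remaining information along every sample path. We then use Armstrong's device of adding observations until the information is deterministic. The white noise comparison follows the program of Brown and Low (1996) and Reiß (2008).

Section 2 introduces the constant and the design. Section 3 states the results, Section 4 gives applications, and Section 5 concludes. Proofs are in the appendices.

## 2 Preliminaries

### 2.1 Motivating Discussion

Suppose first that there are no covariates and that arm $a$ has outcomes $N(\mu_a,\sigma_a^2)$, with $\sigma$ known. Fix a nonzero subspace $H\subset\mathbb R^J$, where $J\geq 2$. The researcher cares about the numbers $u\cdot\mu$ for $u\in H$. We assume throughout that for each arm $a$ some $u\in H$ has $u_a\neq0$.

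Write $|u|_\sigma=\sum_a|u_a|\sigma_a$. A researcher who knows $u$ in advance uses the Neyman allocation and estimates $u\cdot\mu$ from $n$ units with variance $|u|_\sigma^2/n$. A design that puts $m_an$ units in arm $a$ does as well for every $u$ exactly when

$$\sum_a\frac{u_a^2\sigma_a^2}{m_a}\le |u|_\sigma^2\qquad\text{for all }u\in H. \tag{1}$$

**Definition 2.1.** Let $c(\sigma)$ be the minimum of $\sum_a m_a$ over $m\in(0,\infty)^J$ satisfying (1), and let $m(\sigma)$ be the minimizer. Let $\Gamma(\sigma)$ be the positive definite operator on $H$ with $u'\Gamma(\sigma)u=\sum_a u_a^2\sigma_a^2/m_a(\sigma)$.

**Proposition 2.1.**

1. The minimizer $m(\sigma)$ exists, is unique, and is continuous in $\sigma$. Moreover $1\le c(\sigma)\le\dim H$.
2. We have $c(\sigma)=1$ if and only if $\dim H=1$. In that case $m_a\propto|u_a|\sigma_a$, where $u$ spans $H$.
3. If $H=\{u:\sum_au_a=0\}$, then $J/2\le c(\sigma)\le J-1$. With equal variances, $m_a=1/2$ for all $a$.
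4. Index the arms by $\{-1,1\}^k$, with $k\ge2$, and let the variances be equal. If $H$ is spanned by the main effects, then $m$ is uniform and $c=2$. If $H$ is spanned by the effects of order at most $q$, then $c\le e^{2q}$.

Condition (1) concerns only variances and fixed allocations. To see why it should also control adaptive designs, consider a path on which arm $a$ is used $n_a$ times. After profiling out the component of $\mu$ in $H^\perp$, the information in direction $t\in H$ is

$$\min_{\beta\in H^\perp}\sum_a n_a\frac{(t_a+\beta_a)^2}{\sigma_a^2}\le n\min_{\beta\in H^\perp}\max_a\frac{(t_a+\beta_a)^2}{\sigma_a^2}\le n\,t'\Gamma(\sigma)^{-1}t .$$

The second inequality is the dual form of (1); see Lemma A.2. The right side is the information in the fixed design $m(\sigma)$, and it does not depend on the path. Our results turn this observation into a comparison of experiments, with covariates and without normality.

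### 2.2 Notation and Definitions

Units are i.i.d. draws of $(X,Y(1),\dots,Y(J))$ from a law $Q$, with $X\in[0,1]^d$ and

$$Y(a)=\mu_a(X)+\sigma_a(X)\xi_a,\qquad E[\xi_a|X]=0,\quad E[\xi_a^2|X]=1 .$$

Let $\Pi$ be the orthogonal projection onto $H$. The *effect* is the function $\tau=\Pi\mu$, and the *baseline* is $b=\mu-\tau$. For two arms and $H$ spanned by $(-1,1)$, knowing $\tau$ is the same as knowing the conditional ATE.

Let $C^s(M)$ be the usual Hölder ball. Its members have derivatives of order less than $s$ bounded by $M$, and those of order $\lceil s\rceil-1$ are Hölder with exponent $s-\lceil s\rceil+1$ and constant $M$.

**Assumption 2.1.** For fixed $M\ge2$, $\gamma\in(0,1)$ and $s>d/2+\gamma$:

- $X$ has a known density $f$ with $1/M\le f\le M$.
- The coordinates of $\tau$ lie in $C^s(M)$.
- The coordinates of $b$ and $\sigma$ lie in $C^\gamma(M)$, and $\sigma_a\ge1/M$.
- $E[\exp(\xi_a^2/M^2)|X]\le2$ for all $a$.

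Let $\mathcal T$, $\mathcal B$ and $\mathcal S$ be the resulting sets of effects, baselines and standard deviation functions. Let $\mathcal Q(\tau,\sigma)$ be the set of laws satisfying the assumption with given $\tau$ and $\sigma$. Put

$$\bar c(\sigma)=\max_x c(\sigma(x)).$$

**Definition 2.2.** A *design with $n$ units* first observes $X_1,\dots,X_n$ and an independent randomization variable. At each step it selects an unused unit and an arm, as a measurable function of everything seen so far, and observes that outcome. It is *non-adaptive* if its selections do not depend on outcomes.

**Definition 2.3.** An *objective* consists of a set $\Theta\subset\mathcal T$, a standard Borel action space, and a loss $L(\text{action},\tau)\in[0,1]$, measurable in the action. The risk of a design $\mathcal D$ and a possibly randomized decision rule $\delta$ is

$$R_\sigma(\tau;\mathcal D,\delta)=\sup_{Q\in\mathcal Q(\tau,\sigma)}E_Q\,L(\delta,\tau).$$

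We write $R^*(n,\sigma)$ for the infimum of $\sup_{\tau\in\Theta}R_\sigma(\tau;\mathcal D,\delta)$ over all rules and all designs with $n$ units. These may depend on $\sigma$ and on the objective.

The objective may change with $n$. The definition covers tests, confidence sets, treatment rules, and estimation under any truncated loss. Shape, sparsity and local restrictions enter through $\Theta$.

**Definition 2.4.** The design $\mathcal D_N^*$ with $N$ units is the following.

1. Take the tree of depth $d\lceil\log_2N/(2d)\rceil$ that halves the coordinates in turn. Its leaves are the strata, which are congruent cubes and number about $\sqrt N$.
2. Assign the first $\lceil N^{3/4}\rceil$ units to arms independently and uniformly.
3. In each stratum, let $\hat\mu_a$ and $\hat\sigma_a$ be the first-wave sample mean and standard deviation of arm $a$. Clip them to $[-2M,2M]$ and $[1/M,M]$, and round $\hat\sigma_a$ up to a multiple of $1/N$. Use fixed values in these ranges for empty cells.
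4. Assign each remaining unit independently to arm $a$ with probability $\hat p_a(X)=m_a(\hat\sigma(X))/c(\hat\sigma(X))$.

The second wave thus uses a stratification tree with simple random assignment within strata. For two arms, $\hat p$ is the estimated Neyman allocation. The design does not depend on $f$, $s$, $\gamma$ or the objective.

## 3 Results

Fix $\varepsilon\in(0,1)$ and $0<r<s/(d+2\gamma)-1/2$. Assumption 2.1 is maintained throughout. The constant $C$ depends only on $(d,J,H,M,s,\gamma,r,\varepsilon)$.

### 3.1 Main Results

Let $P^*_Q$ be the law of the data from $\mathcal D_N^*$. For given $\sigma$, let $P^{\mathcal D}_{\tau,b}$ be the law of the data from $\mathcal D$ when $\mu=\tau+b$ and the errors are standard normal.

**Theorem 3.1.** Let $\sigma\in\mathcal S$ and $n=\lfloor N/(\bar c(\sigma)+\varepsilon)\rfloor$. There is a probability measure $\nu$ on $\mathcal B$ with the following property. For every design $\mathcal D$ with $n$ units there is a Markov kernel $\Psi$ such that

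$$\sup_{\tau\in\mathcal T}\ \sup_{Q\in\mathcal Q(\tau,\sigma)}\Big\|\Psi P_Q^*-\int P^{\mathcal D}_{\tau,b}\,\nu(db)\Big\|_{TV}\le CN^{-r}.$$

Consequently, for every objective and every rule $\delta$ for $\mathcal D$, the rule $\delta^*=\delta\circ\Psi$ satisfies

$$R_\sigma(\tau;\mathcal D_N^*,\delta^*)\le R_\sigma(\tau;\mathcal D,\delta)+CN^{-r}\qquad\text{for all }\tau\in\Theta .$$

The comparison holds at each $\tau$. It therefore preserves size, power, coverage, and average risk under any prior on $\tau$.

The factor $\bar c(\sigma)$ is the best possible, in two senses.

**Theorem 3.2.** Let $\sigma\in\mathcal S$ and $0<c'<\bar c(\sigma)$. There is $\Delta>0$ such that the following hold for all large $n$.

1. There is a finite family of objectives such that every design with at most $c'n$ units has, for one of them, minimax risk at least $R^*(n,\sigma)+\Delta$.
2. There is a single objective for which every non-adaptive design with at most $c'n$ units has minimax risk at least $R^*(n,\sigma)+\Delta$.

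Part 1 says that no design, however adaptive, serves all objectives more cheaply than $\mathcal D_N^*$. Part 2 gives an objective for which adaptivity delivers the full factor.

**Remark 3.1.** Theorem 3.1 has two main difficulties. First, the competitor can vary its allocation with the covariates on arbitrarily small scales. We neutralize this with a Gaussian prior on baselines that is diffuse relative to sampling error, yet stays inside $\mathcal B$.

Second, arbitrary losses require approximation in total variation, in a dimension that may be close to $n$. We obtain it by giving the observations random weights and adding Gaussian noise, at an arbitrarily small cost in variance (Appendix B). That construction draws on Poisson product estimators (Beskos et al., 2006) and on reductions through signed kernels (Lou, Bresler and Pananjady, 2024).

### 3.2 Extensions

The kernel in Theorem 3.1 may depend on $\sigma$, as the competitor may. For minimax risk, the decision rule does not need $\sigma$ either. Let $\mathcal W_n(\sigma)$ be the white noise experiment

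$$dZ(x)=\tau(x)\,dx+(nf(x))^{-1/2}\,\Gamma(\sigma(x))^{1/2}\,dW(x),$$

where $W$ is an $H$-valued Brownian sheet. Let $R^W(n,\sigma)$ be its minimax risk for the given objective.

**Theorem 3.3.** For every objective:

1. $R^*(n,\sigma)\ge R^W((1+\varepsilon)n,\sigma)-Cn^{-r}$ for all $\sigma\in\mathcal S$.
2. There is a rule $\delta_N$, not depending on $\sigma$, such that for all $\sigma\in\mathcal S$,
$$\sup_{\tau\in\Theta}R_\sigma(\tau;\mathcal D_N^*,\delta_N)\le R^W\Big(\frac{N}{(1+\varepsilon)\bar c(\sigma)},\sigma\Big)+CN^{-r}.$$

For two arms, $\bar c=1$ and the bounds meet. The best adaptive experiment then amounts to observing $\mu_2-\mu_1$ in white noise of level $(\sigma_1+\sigma_2)/\sqrt{nf}$.

**Proposition 3.1.** Suppose $\sigma$ is known, and replace $\hat\sigma$ in Definition 2.4 by the value of $\sigma$ at the center of the stratum. The resulting design is non-adaptive, and Theorem 3.1 holds for it.

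Together with part 2 of Theorem 3.2, this shows that the largest gain in sample size from adaptivity, over all objectives, is exactly $\bar c(\sigma)$.

## 4 Applications

We first return to the welfare objective. Let $J=2$, and partition $[0,1]^d$ into fixed boxes $G_1,\dots,G_k$ with nonempty interiors. A planner chooses one arm for each box. Regret is the loss in population mean outcome relative to the best such choice, and $\Theta=\mathcal T$. Let $\Phi$ be the standard normal distribution function.

**Corollary 4.1.** If $s>d+2\gamma$, the minimax regret over all designs with $n$ units is

$$\frac{\kappa_0+o(1)}{\sqrt n}\sum_{j=1}^k\Big(E\big[(\sigma_1(X)+\sigma_2(X))^2\,\mathbf 1\{X\in G_j\}\big]\Big)^{1/2},$$

where $\kappa_0=\max_{t>0}t\Phi(-t)\approx0.17$. It is attained by $\mathcal D_n^*$ with a rule that does not depend on $\sigma$.

This extends the bound of Adusumilli (2022) to covariates and subgroups. The same design serves every choice of boxes.

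Our second application is immediate from Propositions 2.1 and 3.1.

**Corollary 4.2.** Suppose the arms have equal variances at each $x$, and assign units independently and uniformly. In the sense of Theorem 3.1:

1. With $(J/2+\varepsilon)n$ units, this design matches every design with $n$ units, for all objectives concerning differences between arms.
2. In a $2^k$ factorial experiment with $k\geq 2$, with $(2+\varepsilon)n$ units, it matches every design with $n$ units, for all objectives concerning conditional main effects. Interactions remain nuisance parameters.

By Theorem 3.2, both factors are sharp. In particular, with three arms no bandit algorithm saves more than a third of the sample, asymptotically, in any such problem.

## 5 Conclusion

We have shown that one two-wave stratified design serves all objectives about treatment effects, at a cost in sample size that we compute exactly. For two arms there is no first-order cost.

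The results have limits. The analysis of the data uses the covariate density, although the design does not. Risk is a worst case over a class that contains normal errors and baselines rougher than the effect. Our upper bounds cover binary outcomes satisfying Assumption 2.1, but our lower bounds do not apply to a model containing only such outcomes. The additive error $N^{-r}$ does not detect large-deviation exponents. Finally, we do not treat the welfare of participants during the trial, or designs that choose whom to sample.

## Appendix A: Proofs of Main Results

A quantity is *negligible* if it is $O(n^{-p})$ for every $p$. All such bounds, and all $o(1)$ terms, are uniform over the model and over designs. It suffices to consider large samples. One experiment *simulates* another within $\eta$ if a Markov kernel, not depending on $\tau$, $b$ or the error law, maps the first to within $\eta$ of the second in total variation.

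Let $\alpha=(r+1/2)/s$, so that $\alpha(d+2\gamma)<1$. Partition $[0,1]^d$ into dyadic cubes of side $h\asymp n^{-\alpha}$, called $h$-cubes. Let $\varphi_1,\dots,\varphi_D$ be an $L^2(f)$-orthonormal basis of the piecewise polynomials of degree at most $\lceil s\rceil-1$, with each $\varphi_j$ supported on one cube. Then $D\le Ch^{-d}$. For $\theta\in H^D$ and an $H$-valued function $\tau$, put

$$g_\theta=\sum_j\theta_j\varphi_j,\qquad \theta(\tau)_j=E[\varphi_j(X)\tau(X)].$$

By equivalence of norms on polynomials, on each $h$-cube $B$,

$$\sup_B|g_\theta|^2\le Ch^{-d}E[|g_\theta(X)|^2\mathbf 1_B(X)],\qquad \mathrm{Lip}_B(g_\theta)\le Ch^{-1}\sup_B|g_\theta| . \tag{2}$$

In particular, the projection $\tau\mapsto g_{\theta(\tau)}$ is bounded in the supremum norm. With Taylor's theorem this gives

$$\sum_j\varphi_j^2\le Ch^{-d},\qquad \sup_x|\tau(x)-g_{\theta(\tau)}(x)|\le Ch^s\quad(\tau\in\mathcal T). \tag{3}$$

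Define $\Lambda$ by $\theta'\Lambda\theta=E[g_\theta(X)'\Gamma(\sigma(X))^{-1}g_\theta(X)]$. By Proposition 2.1, the maps $m$, $c$, $\Gamma$ and $\Gamma^{-1}$ are bounded and uniformly continuous on compact subsets of $(0,\infty)^J$. Hence $C^{-1}I\preceq\Lambda\preceq CI$.

**Lemma A.1.** The experiments $\mathcal W_n(\sigma)$ and $N(\theta(\tau),(n\Lambda)^{-1})$ simulate each other within $Cn^{-r}$.

*Proof.* For drifts $g_\theta$, the white noise likelihood ratio is $\exp(\theta'S-n\theta'\Lambda\theta/2)$, where $S\sim N(n\Lambda\theta,n\Lambda)$. By sufficiency the two experiments are equivalent for these drifts. By (3), replacing $\tau$ with $g_{\theta(\tau)}$ changes the white noise law by at most $C\sqrt n\,h^s\le Cn^{-r}$. ∎

**Lemma A.2.** For $t\in H$ and $\sigma\in(0,\infty)^J$, there is $\beta\in H^\perp$ such that $(t_a+\beta_a)^2/\sigma_a^2\le t'\Gamma(\sigma)^{-1}t$ for every $a$.

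*Proof.* The norms $|\cdot|_\sigma$ and $\max_a|\cdot_a|/\sigma_a$ are dual to each other. By the Hahn–Banach theorem,

$$\min_{\beta\in H^\perp}\max_a\frac{|t_a+\beta_a|}{\sigma_a}=\max_{u\in H\setminus\{0\}}\frac{u\cdot t}{|u|_\sigma}.$$

By (1), $u\cdot t\le(u'\Gamma u)^{1/2}(t'\Gamma^{-1}t)^{1/2}\le|u|_\sigma(t'\Gamma^{-1}t)^{1/2}$. ∎

**Lemma A.3.** Let $U$, $\beta\sim N(0,\rho^2I)$ and standard normal $\xi_1,\dots,\xi_n$ be independent, with laws not depending on $\theta$. Suppose we observe $U$ and

$$Y_t=u_t\cdot\theta+v_t\cdot\beta+s_t\xi_t,\qquad t=1,\dots,n,$$

where $u_t$, $v_t$ and $s_t>0$ are functions of $(U,Y_1,\dots,Y_{t-1})$. Let $\Lambda_0\succ0$ be deterministic, and suppose that on every path

$$\min_\beta\Big\{\sum_t\frac{(u_t\cdot\theta+v_t\cdot\beta)^2}{s_t^2}+\frac{|\beta|^2}{\rho^2}\Big\}\le\theta'\Lambda_0\theta\quad\text{for all }\theta .$$

Then $N(\theta,\Lambda_0^{-1})$ simulates exactly the law of the observations, with $\beta$ integrated out.

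*Proof.* At a fixed data point, $u_t,v_t,s_t$ are constants, so the integral over $\beta$ is Gaussian. The likelihood ratio of $\theta$ to $0$ is therefore $\exp(\theta'S-\theta'I_n\theta/2)$. Here $S$ and $I_n$ are functions of the data, and $\theta'I_n\theta$ is the minimum displayed above.

Given the data, add an observation $\tilde S\sim N((\Lambda_0-I_n)\theta,\Lambda_0-I_n)$. The likelihood ratio becomes $\exp(\theta'T-\theta'\Lambda_0\theta/2)$, where $T=S+\tilde S$. It has mean one under $\theta=0$. This identifies the moment generating function of $T$, and shows that $T\sim N(\Lambda_0\theta,\Lambda_0)$ under $\theta$. Since $T$ is sufficient, the conditional law of the data given $T$ provides the kernel. ∎

**Proposition A.1.** There is a probability measure $\nu$ on $\mathcal B$ such that, for every $\sigma\in\mathcal S$ and every design $\mathcal D$ with $n$ units, $\mathcal W_{(1+\varepsilon)n}(\sigma)$ simulates $\int P^{\mathcal D}_{\tau,b}\,\nu(db)$ within $Cn^{-r}$.

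*Proof.* Let $k$ be a large integer, chosen below. In Steps 1–3, $C$ does not depend on $k$ or $\varepsilon$.

*Step 1: the prior.* Divide each $h$-cube into cubes $F$ of side $h/k$, with centers $x_F$. Let $F^\circ$ be the concentric cube whose side is shorter by the factor $1-1/k$. Choose functions $\chi_F$ with values in $[0,1]$ that equal one on $F^\circ$, vanish outside $F$, and have Lipschitz constant at most $2k^2/h$. Put

$$b_\beta=\sum_F\beta_F\chi_F,\qquad \rho=h^\gamma/\log n,$$

where the $\beta_F$ are independent $N(0,\rho^2I)$ vectors in $H^\perp$. The $\gamma$-Hölder norm of $b_\beta$ is at most $Ck^2h^{-\gamma}\max_F|\beta_F|$. By a Gaussian tail bound and a union bound, $P(b_\beta\notin\mathcal B)$ is negligible. Let $\nu$ be the law of $b_\beta$ given $b_\beta\in\mathcal B$.

*Step 2: the covariates.* Write $P(F)=P(X\in F)$, and note that $P(F\setminus F^\circ)\le dM^2P(F)/k$. Let $\mathcal E$ be the event that, for all $F$,

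$$\#\{i:X_i\in F\}\le(1+1/k)\,nP(F),\qquad \#\{i:X_i\in F\setminus F^\circ\}\le2dM^2\,nP(F)/k .$$

Since $\min_FnP(F)$ grows as a power of $n$, Chernoff's inequality shows that $P(\mathcal E^c)$ is negligible.

*Step 3: the information.* Fix $\theta$. Write $g=g_\theta$ and $\iota(x)=g(x)'\Gamma(\sigma(x))^{-1}g(x)$. Let $G_F$ be the supremum of $|g|$ over the $h$-cube containing $F$. By (2), $g$ oscillates by at most $CG_F/k$ on $F$, and

$$\sum_FP(F)G_F^2\le C\,\theta'\Lambda\theta . \tag{4}$$

Choose $\beta_F$ by applying Lemma A.2 to $g(x_F)$ and $\sigma(x_F)$. Then $|\beta_F|\le CG_F$. For every arm $a$,

$$\frac{(g_a(x)+b_{\beta,a}(x))^2}{\sigma_a^2(x)}\le\begin{cases}\iota(x_F)+(C/k+o(1))G_F^2,&x\in F^\circ,\\ CG_F^2,&x\in F\setminus F^\circ.\end{cases}$$

Also $|\iota(x)-\iota(x_F)|\le(C/k+o(1))G_F^2$ on $F$. Sum over units and use (4). On $\mathcal E$, for every assignment $(a_i)$ of arms to units,

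$$\sum_i\frac{(g_{a_i}(X_i)+b_{\beta,a_i}(X_i))^2}{\sigma_{a_i}^2(X_i)}\le(1+C/k+o(1))\,n\,\theta'\Lambda\theta .$$

Since $P(F)\ge(h/k)^d/M$, (4) also gives

$$\sum_F|\beta_F|^2/\rho^2\le Ck^dh^{-d-2\gamma}(\log n)^2\,\theta'\Lambda\theta=o(n)\,\theta'\Lambda\theta .$$

Choose $k$ so that, for large $n$, the last two bounds add up to at most $(1+\varepsilon)n\,\theta'\Lambda\theta$.

*Step 4: the simulation.* Run $\mathcal D$ with mean $g_\theta+b_\beta$ and normal errors. Outside $\mathcal E$, replace the outcomes by pure noise. Lemma A.3 applies with $\Lambda_0=(1+\varepsilon)n\Lambda$, where $U$ collects the covariates and the randomization variable. By Lemma A.1, the white noise experiment simulates these data, at $\theta=\theta(\tau)$, within $Cn^{-r}$.

Undoing the modification outside $\mathcal E$ and conditioning on $b_\beta\in\mathcal B$ have negligible effects. Finally, for each $b$, the chain rule and (3) bound the Kullback–Leibler divergence between $P^{\mathcal D}_{\tau,b}$ and $P^{\mathcal D}_{g_{\theta(\tau)},b}$ by $Cnh^{2s}$. Pinsker's inequality completes the proof. ∎

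**Proposition A.2.** Let $n=N/((1+\varepsilon)\bar c(\sigma))$. The data from $\mathcal D_N^*$ yield a randomized estimator $\tilde\theta$ and a matrix $\hat\Sigma$, neither using $\sigma$, with these properties.

1. $\hat\Sigma$ is a function of the first wave and takes finitely many values.
2. Outside a first-wave event of negligible probability, $\hat\Sigma\preceq(n\Lambda)^{-1}$, and the conditional law of $\tilde\theta$ given the first wave is within a negligible distance of $N(\theta(\tau),\hat\Sigma)$.

Consequently, $\mathcal D_N^*$ simulates $\mathcal W_n(\sigma)$ within $CN^{-r}$.

*Proof.* We take $h\asymp N^{-\alpha}$, which does not depend on $\sigma$. Choose $\eta\in(0,1/2]$ with $(1+\eta)^5\le1+\varepsilon$.

*Step 1: the first wave.* Outside an event of negligible probability, each stratum contains at least $N^{1/4}/C$ first-wave observations of each arm. The functions $\mu$ and $\sigma$ oscillate by $o(1)$ within strata, and the outcomes are uniformly sub-Gaussian. Apply Bernstein's inequality to the outcomes and their squares. For any fixed $\eta'>0$, outside an event of negligible probability,

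$$\sup_x\big(|\hat\mu(x)-\mu(x)|+|\hat\sigma(x)-\sigma(x)|\big)\le\eta' . \tag{5}$$

We condition on a first wave satisfying (5), with $\eta'$ small enough in terms of $\eta$.

*Step 2: the estimator.* For a second-wave unit with arm $A_i$, let $r_i$ be $Y_i-\hat\mu_{A_i}(X_i)$ clipped to $[-\log N,\log N]$. With $e_a$ the coordinate vectors of $\mathbb R^J$, define

$$W_i=\Big(\varphi_j(X_i)\,\frac{r_i}{\hat p_{A_i}(X_i)}\,\Pi e_{A_i}\Big)_{j\le D}\in H^D .$$

These vectors are i.i.d. Without clipping, their mean would be $\theta(\tau)-\theta(\Pi\hat\mu)$. By the sub-Gaussian tails and (3), clipping changes the mean negligibly. For $u\in H^D$, (5) gives

$$E(u\cdot W_i)^2\le E\sum_a\frac{g_{u,a}^2\,(\sigma_a^2+(\mu_a-\hat\mu_a)^2)}{\hat p_a}\le(1+\eta)\,E\big[c(\hat\sigma)\,g_u'\Gamma(\hat\sigma)g_u\big]=:u'\hat Vu ,$$

where all functions are evaluated at $X$. Both $\hat V$ and $\theta(\Pi\hat\mu)$ can be computed, because $f$ is known. We have $C^{-1}I\preceq\hat V\preceq CI$, so

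$$|\hat V^{-1/2}W_i|^2\le B:=Ch^{-d}(\log N)^2 .$$

Let $N_2$ be the size of the second wave. Apply Lemma B.2, with $\eta$ in place of $\varepsilon$, to the vectors $\hat V^{-1/2}W_i$. Multiply the output by $\hat V^{1/2}$ and add $\theta(\Pi\hat\mu)$ to obtain $\tilde\theta$. Put $\hat\Sigma=(1+\eta)\hat V/N_2$, which takes finitely many values because $\hat\sigma$ does.

Since $\alpha d<1$, the ratio $N_2/B$ grows as a power of $N$, so the error in Lemma B.2 is negligible. The clipping bias is also negligible in total variation, since $\|\hat\Sigma^{-1}\|\le CN$.

*Step 3: the covariance.* Let $\bar\Gamma(x)$ be the value of $\Gamma(\sigma(\cdot))$ at the center of the $h$-cube containing $x$. Define $\bar\Lambda$ by $u'\bar\Lambda u=E[g_u'\bar\Gamma^{-1}g_u]$. This matrix is block diagonal in $j$, so $u'\bar\Lambda^{-1}u=E[g_u'\bar\Gamma g_u]$. By (5) and uniform continuity, for large $N$,

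$$c(\hat\sigma(x))\Gamma(\hat\sigma(x))\preceq(1+\eta)\,\bar c(\sigma)\,\bar\Gamma(x),\qquad \Lambda\preceq(1+\eta)\bar\Lambda,\qquad N_2\ge N/(1+\eta).$$

Hence $\hat\Sigma\preceq(1+\eta)^5\,\bar c(\sigma)\,\Lambda^{-1}/N\preceq(n\Lambda)^{-1}$.

For the last claim, add independent normal noise with covariance $(n\Lambda)^{-1}-\hat\Sigma$ to $\tilde\theta$, and apply Lemma A.1. ∎

**Proof of Theorem 3.1.** Apply Propositions A.1 and A.2 with $\varepsilon'=\varepsilon/(3J)$. Since $\bar c\le J$, we have $(1+\varepsilon')^2\bar c\le\bar c+\varepsilon$, and so

$$(1+\varepsilon')n\le \frac{N}{(1+\varepsilon')\bar c}.$$

A white noise experiment simulates one with smaller sample size by adding noise. Composing the three kernels gives $\Psi$.

For $b\in\mathcal B$, the law with normal errors belongs to $\mathcal Q(\tau,\sigma)$, because $M\ge2$. The average risk of $\delta$ under $\nu$ is therefore at most $R_\sigma(\tau;\mathcal D,\delta)$. As the loss lies in $[0,1]$, the risk bound follows. ∎

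**Proof of Theorem 3.3.** Part 1 follows from Proposition A.1 by the same argument.

For part 2, consider each possible value $\Sigma$ of $\hat\Sigma$. Choose a rule whose maximum risk in the experiment $N(\theta(\tau),\Sigma)$, $\tau\in\Theta$, is within $N^{-r}$ of the minimax risk. Let $\delta_N$ apply the rule for $\hat\Sigma$ to $\tilde\theta$. Minimax risk is monotone in $\Sigma$, since noise can be added. Proposition A.2 and Lemma A.1 now give the bound. ∎

**Proof of Proposition 3.1.** The assignments no longer use outcomes. The proof of Proposition A.2 uses only that $\hat\sigma$ is determined before the second wave, lies in a compact range, takes finitely many values, and satisfies (5). All of these still hold. ∎

**Proof of Theorem 3.2.** Choose $x_0$ with $c(\sigma(x_0))=\bar c$, and write $\sigma^0=\sigma(x_0)$. Choose $\eta>0$ with $\bar c/((1+\eta)^2c')\ge1+3\eta$. Let $\psi$ be a smooth function with $E\psi(X)=0$ and $E\psi(X)^2=1$. Take its support close enough to $x_0$ that every ratio $\sigma_a^2(x)/(\sigma_a^0)^2$ lies in $[(1+\eta)^{-1},1+\eta]$ there.

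Let $\mathcal U$ be the finite set of vertices of the polytope $\{u\in H:|u|_{\sigma^0}\le1\}$. By convexity, it suffices to check (1) on $\mathcal U$. Rescaling a positive vector $m$ until it is feasible shows that

$$\max_{u\in\mathcal U}\sum_a\frac{u_a^2(\sigma_a^0)^2}{m_a}\ge\frac{\bar c}{\sum_am_a}. \tag{6}$$

*The objectives.* Let $z$ range over $[-R,R]^J$, where $R$ is chosen below. Consider the effects

$$\tau=t_u+\Pi z\,\psi/\sqrt n,\qquad u\in\mathcal U,$$

where $t_u\in H$ has coordinates smaller than $M/2$ in absolute value. These lie in $\mathcal T$ for large $n$. The target is $\sqrt n\,E[\psi(X)\,u\cdot\tau(X)]=u\cdot z$.

For part 1, take all $t_u=0$, with one objective for each $u$. For part 2, take the $t_u$ distinct and let $\Theta$ be the union over $u$. The target is then a function of $\tau$, since $E\tau(X)=t_u$ identifies $u$. Actions lie in a fixed interval containing all targets. The loss is squared error divided by the squared length of that interval.

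*Upper bound with $n$ units.* Run the first wave of $\mathcal D_n^*$. In part 2, select the $u$ whose $t_u$ is nearest to $\int\Pi\hat\mu\,f$. By (5), this is correct outside an event of negligible probability. Assign the remaining $n_2$ units with probabilities $p_a=|u_a|\sigma_a^0$, which sum to one. Use the estimator

$$\sqrt n\Big\{\int\psi\,(u\cdot\hat\mu)\,f+\frac1{n_2}\sum_i\psi(X_i)\,\frac{u_{A_i}(Y_i-\hat\mu_{A_i}(X_i))}{p_{A_i}}\Big\},$$

clipped to the action interval. Before clipping, it is conditionally unbiased for $u\cdot z$. By (5), its mean squared error is at most $(1+\eta)|u|_{\sigma^0}^2+o(1)$, which is below $1+2\eta$ for large $n$.

*Lower bound with $c'n$ units.* Take normal errors and $\mu=t_u+z\psi/\sqrt n$. The baseline lies in $\mathcal B$ for large $n$. Give the $z_a$ independent priors with density $R^{-1}\cos^2(\pi z_a/(2R))$, whose Fisher information is $\pi^2/R^2$. With expectations taken under this prior, set

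$$m_a=\frac1nE\sum_i\psi(X_i)^2\,\mathbf 1\{A_i=a\},\qquad\text{so that}\qquad\sum_am_a\le c'.$$

The vector $m$ does not depend on $u$. In part 1 this is because $t_u=0$, and in part 2 because the design is non-adaptive.

Let $S_a$ be the derivative in $z_a$ of the joint log density of $z$ and the data. Given $z$, the contributions of successive observations are martingale differences, and each observation contributes to only one arm. So the $S_a$ are orthogonal, and

$$ES_a^2\le\frac{\tilde m_a}{(\sigma_a^0)^2},\qquad \tilde m_a:=(1+\eta)m_a+\frac{\pi^2(\sigma_a^0)^2}{R^2}.$$

For any bounded estimator $\hat T$, integration by parts gives $E[(\hat T-u\cdot z)S_a]=u_a$. Bessel's inequality then yields the van Trees bound (Gill and Levit, 1995):

$$E(\hat T-u\cdot z)^2\ge\sum_a \frac{u_a^2(\sigma_a^0)^2}{\tilde m_a} .$$

Choose $R$ so large that $\sum_a\tilde m_a\le(1+\eta)^2c'$ for every design. By (6), the bound is at least $1+3\eta$ for some $u\in\mathcal U$. The gap in mean squared error is therefore at least $\eta$. ∎

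## Appendix B: A Nearly Gaussian Estimator of a Mean

Let $\phi_t$ be the $N(0,t)$ density. Fix $\eta\in(0,1/10]$, and put $\omega=1+\eta$ and $\kappa=1-1/\omega$. Define

$$q(t)=\frac{\omega^2}{t^2}\,\phi_t(\omega)\,e^{\kappa\omega-\kappa^2t/2},\qquad t>0 .$$

**Lemma B.1.** The function $q$ is a probability density. If $\ell$ has this density, then $E\ell=\omega$ and $P(\ell>t)\le e^{-\kappa^2t/2}$ for $t\ge1$. For $R\ge\omega/\kappa$, the function

$$p_R(y)=E\big[\phi_{R-\ell}(y-\omega+\kappa\ell)\,\mathbf 1\{\ell<R\}\big]$$

satisfies $\|p_R-(\phi_R-\phi_R')\|_1\le3e^{-\kappa^2R/4}$.

*Proof.* Consider the transform $g\mapsto\int_0^\infty g(t)e^{-z^2t/2}\,dt$ for $z>0$. For $u>0$, it maps

$$\phi_t(u)\mapsto \frac{e^{-uz}}z,\qquad \frac ut\,\phi_t(u)\mapsto e^{-uz},\qquad \frac{u^2}{t^2}\,\phi_t(u)\mapsto\Big(z+\frac1u\Big)e^{-uz}.$$

The first identity is standard, and the others follow by differentiating in $u$. Taking $u=\omega$ and $z=\kappa$ gives $\int q=\kappa+1/\omega=1$ and $E\ell=\omega$. The tail bound follows from $q(t)\le t^{-5/2}e^{-\kappa^2t/2}$.

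Let $x=y+\kappa R$, and suppose $x>\omega$. Expanding the exponents gives

$$p_R(y)=e^{\kappa x-\kappa^2R/2}\int_0^R\frac{\omega^2}{t^2}\,\phi_t(\omega)\,\phi_{R-t}(x-\omega)\,dt .$$

For fixed $x$, the integral is a convolution in $R$ with transform $(z+1/\omega)e^{-xz}/z$. It therefore equals $(x/R+1/\omega)\phi_R(x)$. Since $x/R+1/\omega=1+y/R$, we obtain the exact identity

$$p_R(y)=(1+y/R)\,\phi_R(y)=\phi_R(y)-\phi_R'(y)\qquad\text{for }y>y_0:=\omega-\kappa R .$$

The function $p_R$ is nonnegative with integral at most one, while $\phi_R-\phi_R'$ has integral one. Their $L^1$ distance is thus at most $2\int_{-\infty}^{y_0}|1+y/R|\,\phi_R(y)\,dy$. By Cauchy–Schwarz and $y_0\le 0$, this is at most

$$2\sqrt{1+1/R}\;e^{-y_0^2/(4R)}\le3e^{-\kappa^2R/4}. \qquad ∎$$

**Lemma B.2.** Let $\varepsilon\in(0,1/2]$. There is a Markov kernel from $(\mathbb R^D)^N$ to $\mathbb R^D$, depending only on $(N,D,\varepsilon)$, with the following property. Suppose $W_1,\dots,W_N$ are i.i.d. with $EW_iW_i'\preceq I$ and $|W_i|^2\le B$. Then the law of the output is within

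$$C_\varepsilon(N+D)\exp\big(-\sqrt{N/B}\,/\,C_\varepsilon\big)$$

of $N(EW_1,(1+\varepsilon)I/N)$ in total variation, provided $B\ge1$.

*Proof.* We may assume that $N/B$ exceeds a large constant depending on $\varepsilon$, since the bound is otherwise trivial. Take $\eta=\varepsilon/5$, $\lambda=N/\omega$ and $v=(1+\varepsilon)/\omega$. Then $v\ge\omega^2+\eta$.

*The kernel.* Independently of the data, draw $K\sim\text{Poisson}(\lambda)$, i.i.d. variables $\ell_i$ with density $q$, and $\xi\sim N(0,I)$. If $K\le N$, form

$$Z=\frac1{\sqrt\lambda}\sum_{i\le K}(\omega-\kappa\ell_i)W_i,\qquad V=vI-\frac1\lambda\sum_{i\le K}\ell_iW_iW_i' .$$

If also $V\succeq\eta I$, output $(Z+V^{1/2}\xi)/\sqrt\lambda$. In all other cases output zero. We must compare $Z+V^{1/2}\xi$ with $N(\sqrt\lambda\,EW_1,vI)$.

*Discretization.* Since $P(K>N)\le e^{-N/C_\varepsilon}$, we may suppose that infinitely many $W_i$ are available. Replace $K$ by a Binomial$(T,\lambda/T)$ variable. The resulting error vanishes as $T\to\infty$.

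Equivalently, let $w_1,\dots,w_T$ be i.i.d., each equal to a fresh $W_i/\sqrt\lambda$ with probability $\lambda/T$ and to zero otherwise. Their mean $\bar w=\sqrt\lambda\,EW_1/T$ satisfies $|\bar w|^2\le\lambda/T^2$. Put

$$Z_t=\sum_{i\le t}(\omega-\kappa\ell_i)w_i,\qquad V_t=vI-\sum_{i\le t}\ell_iw_iw_i',\qquad \mathcal E_t=\{V_t\succeq\eta I\}.$$

The events $\mathcal E_t$ decrease in $t$. Define the sub-probability measures

$$G_t=E\big[\mathbf 1_{\mathcal E_t}\,N(Z_t+(T-t)\bar w,\,V_t)\big].$$

Then $G_0$ is the target law, and $G_T$ is the law of $Z+V^{1/2}\xi$ on the event $V\succeq\eta I$.

*One step.* Condition on the first $t-1$ steps, on the event $\mathcal E_{t-1}$. Write $z=Z_{t-1}+(T-t)\bar w$ and $V=V_{t-1}$, and let $p$ be the density of $N(z,V)$. Given $w_t=w\ne0$, put

$$R=(w'V^{-1}w)^{-1}\ge\eta\lambda/B\ge\omega/\kappa .$$

Then $V-Rww'\succeq0$. Let $G\sim N(0,V-Rww')$, and consider the kernel $y\mapsto z+G+yw$. It maps $\phi_R-\phi_R'$ to $p-w\cdot\nabla p$, and it maps $p_R$ to

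$$E\big[\mathbf 1\{\ell_t<R\}\,N(z+(\omega-\kappa\ell_t)w,\;V-\ell_tww')\big].$$

Kernels contract the $L^1$ norm. By Lemma B.1, these two measures differ by at most $3e^{-\kappa^2\eta\lambda/(4B)}$. If $w=0$, the step leaves $p$ unchanged and there is no error.

The event $\mathcal E_t$ implies $\ell_t<R$, so replacing one indicator by the other costs at most the conditional probability of $\mathcal E_t^c$. Averaging $p-w\cdot\nabla p$ over $w$ gives $p-\bar w\cdot\nabla p$. By Taylor's formula, this is within $\bar w'V^{-1}\bar w\le\lambda/(\eta T^2)$ in $L^1$ of $N(z+\bar w,V)$, which is the measure appearing in $G_{t-1}$. Summing over $t$,

$$\|G_T-G_0\|_1\le3\lambda e^{-\kappa^2\eta\lambda/(4B)}+P(\mathcal E_T^c)+\frac{\lambda}{\eta T}.$$

*The failure probability.* Let $\bar\ell=\sqrt{N/B}$. The probability that $w_t\ne0$ and $\ell_t>\bar\ell$ for some $t$ is at most $\lambda e^{-\kappa^2\bar\ell/2}$.

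We use the matrix Chernoff inequality (Tropp, 2012). It states that independent positive semidefinite $D\times D$ matrices $A_t$, with $\|A_t\|\le a$ and $\sum_tEA_t\preceq\omega I$, satisfy

$$P\Big(\Big\|\sum_tA_t\Big\|\ge(1+\eta)\omega\Big)\le De^{-\eta^2\omega/(3a)}.$$

Take $A_t=\ell_t\mathbf 1\{\ell_t\le\bar\ell\}\,w_tw_t'$ and $a=\omega/\bar\ell$. Since $v-\omega^2\ge\eta$, we obtain

$$P(\mathcal E_T^c)\le\lambda e^{-\kappa^2\bar\ell/2}+De^{-\eta^2\bar\ell/3}.$$

Let $T\to\infty$ and note that $v/\lambda=(1+\varepsilon)/N$. ∎

## Appendix C: Supplementary Results

**Proof of Proposition 2.1.** *Part 1.* The vector $m=(1,\dots,1)$ is feasible. Each $m_a$ is bounded away from zero on the feasible set, by (1) applied to some $u$ with $u_a\ne0$. So a minimizer exists. In the variables $1/m_a$, the constraints are linear and the objective is strictly convex, which gives uniqueness.

If all ratios $\tilde\sigma_a/\sigma_a$ lie in $[1/t,t]$, then $t^4m(\sigma)$ is feasible for $\tilde\sigma$. Hence $c$ is continuous. As $\tilde\sigma\to\sigma$, every limit point of $m(\tilde\sigma)$ is feasible and optimal for $\sigma$, so $m$ is continuous.

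Cauchy–Schwarz and (1) give

$$|u|_\sigma^2\le\Big(\sum_am_a\Big)\sum_a\frac{u_a^2\sigma_a^2}{m_a}\le\Big(\sum_am_a\Big)|u|_\sigma^2, \tag{7}$$

so $c\ge1$. By Auerbach's lemma, $(H,|\cdot|_\sigma)$ has a basis of unit vectors $u^i$ whose coefficient functionals have norm one. Set $m_a=\sigma_a\sum_i|u_a^i|$. Then $\sum_am_a=\dim H$ and $|u_a|\sigma_a\le m_a|u|_\sigma$ for all $u\in H$, which implies (1).

*Part 2.* If $c=1$, equality in (7) forces $|u_a|\sigma_a\propto m_a$ for every nonzero $u\in H$. No such $u$ then has a zero coordinate, so $\dim H=1$. The converse follows from part 1.

*Part 3.* Any $u$ with zero sum is a nonnegative combination of vectors $e_a-e_{a'}$ with $u_a>0>u_{a'}$, and $|\cdot|_\sigma$ is additive along this decomposition. So (1) reduces to

$$\frac{\sigma_a^2}{m_a}+\frac{\sigma_{a'}^2}{m_{a'}}\le(\sigma_a+\sigma_{a'})^2\qquad(a\ne a').$$

By Cauchy–Schwarz, $m_a+m_{a'}\ge1$ for each pair, so $c\ge J/2$. Label the two smallest standard deviations $\sigma_1$ and $\sigma_2$, and set $m_a=\sigma_a^2/(\sigma_a^2+\sigma_1\sigma_2)$. This vector is feasible, with $m_1+m_2=1$ and every $m_a<1$. Thus $c\le J-1$. With equal variances, it has $m_a=1/2$.

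*Part 4.* Sign changes of the factors act transitively on the arms and preserve $H$. By uniqueness, $m$ is uniform. With $A$ uniform on $\{-1,1\}^k$, it follows that

$$c=\max_{u\in H\setminus\{0\}}\frac{Eu_A^2}{(E|u_A|)^2}.$$

For linear functions of $A$ this ratio is at most $2$ (Szarek, 1976), with equality for $A_1+A_2$. For polynomials of degree at most $q$ it is at most $e^{2q}$ (O'Donnell, 2014, Theorem 9.22). ∎

**Proof of Corollary 4.1.** Write $\varsigma=\sigma_1+\sigma_2$ and $v_j=E[\varsigma(X)^2\mathbf 1\{X\in G_j\}]$. Regret is bounded, so it is an objective after rescaling. Since $s>d+2\gamma$, we may take $r>1/2$. By Theorem 3.3, with $\varepsilon$ tending to zero slowly, it suffices to show that the white noise minimax regret is $(\kappa_0+o(1))\sum_j\sqrt{v_j/n}$.

The white noise experiment gives an $N(\Delta_j,v_j/n)$ estimator of the gain $\Delta_j=\int_{G_j}(\mu_2-\mu_1)f$. Following its sign has regret at most $\kappa_0\sqrt{v_j/n}$ in box $j$.

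Conversely, take smooth $\psi_j\ge0$ supported in the interior of $G_j$, with $E[\psi_j^2/\varsigma^2]=1$. Let

$$\mu_2-\mu_1=\frac{t}{\sqrt n}\sum_j\pm\psi_j,$$

with independent fair signs. These effects are admissible under Assumption 2.1 for large $n$. The sufficient statistics are independent $N(\pm t,1)$ variables, so the Bayes regret is $t\Phi(-t)\sum_jE\psi_j/\sqrt n$. Maximize over $t$, and let $\psi_j$ approach $\varsigma^2\mathbf 1_{G_j}/\sqrt{v_j}$ in $L^2$. Then $E\psi_j\to\sqrt{v_j}$, which gives the lower bound. ∎
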